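\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the deficiency theorem for clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Nenadov, Sudakov and Wagner, Freschi, Hyde and Treglown
determined the largest number of edges in an $n$-vertex graph $G$ whose join with
$K_t$ has no $K_r$-factor. Their proof is an induction that relies on the
Hajnal--Szemer\'edi theorem. We prove their theorem, for all values of the
parameters, by a single degree count in a critical subgraph of the complement of
$G$. The proof uses neither the Hajnal--Szemer\'edi theorem nor any other outside
result.
\end{abstract}
\maketitle

\section{Introduction}

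One way to measure how far a graph $G$ is from containing a spanning structure is
to add vertices of full degree until the structure appears. Adding $t$ such
vertices produces the \emph{join} $G*K_t$. Nenadov, Sudakov and Wagner~\cite{nsw}
called the least $t$ that suffices the \emph{deficiency} of $G$. They were led to
this notion by completion problems for Steiner triple systems and Latin squares.

Here the spanning structure is a \emph{$K_r$-factor}, that is, a partition of the
vertex set into cliques of size $r$. The classical sufficient condition for one is
the following.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
A graph with $rm$ vertices and minimum degree at least $(r-1)m$ has a
$K_r$-factor.
\end{thm}

Nenadov, Sudakov and Wagner asked how many edges an $n$-vertex graph $G$ can have
if $G*K_t$ has no $K_r$-factor. They found the answer when $r=3$, $n$ is large and
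$t\leq n/1000$. The case $t=0$ had been settled by Akiyama and Frankl~\cite{af}.
The full solution is \cite[Theorem~1.4]{fht}.

\begin{thm}[Freschi, Hyde and Treglown~\cite{fht}]\label{mainthm}
Suppose that the integers $n\geq 2$, $r\geq 3$ and $0\leq t<(r-1)n$ satisfy
$r\mid(n+t)$. Put $k:=\lceil\frac{t+1}{r-1}\rceil$, and let
$q\in\{0,\dots,r-2\}$ be the residue of $t$ modulo $r-1$. If $G$ has $n$ vertices
and $G*K_t$ has no $K_r$-factor, then
\[
e(G)\leq\max\left\{\binom n2-\binom{\frac{n+t}{r}+1}{2},\
\binom n2-\binom k2-k\bigl(n-k-(r-2-q)\bigr)\right\}.
\]
\end{thm}

\subsection{A direct proof of Theorem~\ref{mainthm}}
The only earlier proof of Theorem~\ref{mainthm} that we know is the one
in~\cite{fht}. It is an induction on $n$ with three cases. It uses two lemmas that
modify the graph, a numerical lemma that compares the two bounds, and
Theorem~\ref{hs}. The proof of Theorem~\ref{hs} has itself been shortened by
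Kierstead and Kostochka~\cite{kk} and, very recently, by DeBiasio~\cite{deb}.

In this note we dispense with Theorem~\ref{hs}, the three lemmas and the case
analysis. The parameters $n$ and $t$ stay fixed, and the two bounds are never
compared: they arise as the values of one concave function at the ends of an
interval.

The individual steps are familiar. We use the bounded colourings studied by Hansen,
Hertz and Kuplinsky~\cite{hhk}. The exchange in observation~(iii) of our proof is
the simplest case of the shifting of vertices between classes that is standard in
equitable colouring, where it is also combined with edge counting (see
e.g.~\cite{kk,kn}). A related exchange proves \cite[Lemma~4.1]{fht}.
Observation~(ii) adapts the textbook proof that a graph of chromatic number $\chi$
has at least $\binom{\chi}{2}$ edges. A concavity argument also concludes
\cite[Section~5]{fht}, which follows the treatment of Hamilton cycles
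in~\cite{nsw}. Our contribution is a count that extracts the exact bound from these
steps.

\smallskip

Section~\ref{notationsec} fixes notation and restates the problem in terms of
colourings. Section~\ref{exsec} recalls why the bound is sharp; it is not needed
for the proof, which is in Section~\ref{proofsec}. Section~\ref{concsec} records
two by-products of the argument.

\section{Notation}\label{notationsec}

We write $e(F)$ for the number of edges of a graph $F$, $\overline F$ for its
complement and $d_F(v)$ for the degree of a vertex $v$. Throughout, $n,r,t,k,q$ are
as in Theorem~\ref{mainthm}, and
\[
m:=\frac{n+t}{r},\qquad f(x):=\frac{x(x+1)}{2}+rx(m-x).
\]
The quadratic $f$ is concave, since its leading coefficient is $\frac12-r$.

A \emph{good colouring} of a graph is a partition of its vertex set into $m$
independent sets of size at most $r$. These sets are the \emph{classes}, and they
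may be empty. The graph $G*K_t$ has a $K_r$-factor if and only if $\overline G$ has
a good colouring. Indeed, a $K_r$-factor restricts to such a partition of $V(G)$.
Conversely, the $t=rm-n$ new vertices can be used to fill every class up to
size~$r$.

Since $t=(k-1)(r-1)+q$ and $n=rm-t$, we have $n-k-(r-2-q)=r(m-k)+1$. The two
quantities subtracted from $\binom n2$ in Theorem~\ref{mainthm} are therefore
$f(m)$ and $f(k)$, and its conclusion reads
\begin{equation}\label{goal}
e(\overline G)\geq\min\{f(k),f(m)\}.
\end{equation}
Also, for every integer $j$,
\begin{equation}\label{range}
j+r(m-j)+1\leq n
\quad\Longleftrightarrow\quad (r-1)j\geq t+1
\quad\Longleftrightarrow\quad j\geq k.
\end{equation}

\section{The extremal constructions for Theorem~\ref{mainthm}}\label{exsec}

The following graphs explain the choice of $f$. For $t=0$ their complements appear
in the work of Balogh, Kostochka and Treglown~\cite{bkt}.

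\begin{define}
For an integer $j$ with $k\leq j\leq m$, take a clique $B$ of size $j$ and a
disjoint independent set $D$ of size $r(m-j)+1$, and add all edges between $B$ and
$D$. By \eqref{range} this uses at most $n$ vertices. Add isolated vertices to
obtain an $n$-vertex graph $F_j$.
\end{define}

\begin{prop}
The graph $F_j$ has $f(j)$ edges and no good colouring.
\end{prop}

\begin{proof}
We have $e(F_j)=\binom j2+j(r(m-j)+1)=f(j)$. In a good colouring, $B$ would meet
$j$ classes, all disjoint from $D$. The other $m-j$ classes hold at most
$r(m-j)<|D|$ vertices.
\end{proof}

The hypothesis $t<(r-1)n$ says that $m+1\leq n$, so $k\leq m$ by \eqref{range}.
Thus $F_m$ and $F_k$ exist, and \eqref{goal} is sharp. Their complements are the
two extremal graphs of~\cite{fht}.

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

We colour all of a critical subgraph of $\overline G$ except for a vertex $v$ of
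minimum degree. If $v$ has neighbours in many classes, then every vertex has large
degree. If it has neighbours in few classes, then many edges leave each class that
is not full. One inequality captures both effects.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By hypothesis $\overline G$ has no good colouring. Let $F$ be a minimal induced
subgraph of $\overline G$ with no good colouring, and let $v$ be a vertex of
minimum degree in $F$. Call a class \emph{full} if it has $r$ vertices and
\emph{small} otherwise. Choose a good colouring of $F-v$ in which the number $j$ of
small classes is least. Let $a$ be the number of classes that contain a neighbour
of $v$, and call the other $m-a$ classes \emph{free}.

Every small class $S$ has the following properties.
\begin{enumerate}[(i)]
\item \emph{$S$ sends an edge to $v$.} Otherwise we could add $v$ to $S$ and obtain
a good colouring of $F$.

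\item \emph{$S$ sends an edge to every other small class $S'$.} Otherwise
$S\cup S'$ is independent, and we can move vertices from $S'$ to $S$ until $S$ is
full or $S'$ is empty. The first outcome contradicts the choice of $j$. In the
second, putting $v$ in the empty class gives a good colouring of $F$.

\item \emph{$S$ sends an edge to every vertex $u$ of every free class.} Otherwise
we could move $u$ to $S$ and put $v$ in its place, again obtaining a good colouring
of $F$.
\end{enumerate}

By (i), every free class is full, so $j\leq a$. Also by (i), every small class is
non-empty, so $F$ has at least $j+r(m-j)+1$ vertices. With \eqref{range} this gives
\[
k\leq j\leq a\leq m.
\]

Now sum the degrees in $F$. By (i)--(iii), each of the $j$ small classes
contributes at least $1+(j-1)+r(m-a)$. Each of the remaining $r(m-j)+1$ vertices
contributes at least $d_F(v)\geq a$. Hence
\begin{equation}\label{count}
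2e(F)\geq j\bigl(j+r(m-a)\bigr)+\bigl(r(m-j)+1\bigr)a.
\end{equation}
The right-hand side is linear in $a$, so its minimum over $j\leq a\leq m$ is
attained at an endpoint. At $a=j$ it equals $j^2+j+2rj(m-j)=2f(j)$. At $a=m$ it
equals
\[
j^2+rm(m-j)+m\;\geq\; j^2+2m(m-j)+m\;=\;(m-j)^2+m(m+1)\;\geq\;2f(m).
\]
Finally, $f$ is concave and $k\leq j\leq m$, so
\[
e(\overline G)\geq e(F)\geq\min\{f(j),f(m)\}\geq\min\{f(k),f(m)\}.
\]
This is \eqref{goal}.
\end{proof}

\section{Concluding remarks}\label{concsec}

The argument needs only $r\geq2$, and for $r=2$ it gives the matching theorem of
Erd\H{o}s and Gallai~\cite{eg}. Suppose that $G$ has $n\geq 2s+2$ vertices and no
matching with $s+1$ edges, and put $t:=n-2s-2$. Then $G*K_t$ has no perfect
matching. Here $m=n-s-1$, $k=n-2s-1$ and $q=0$, so
\[
e(G)\leq\max\left\{\binom n2-\binom{n-s}{2},\ \binom{2s+1}{2}\right\}.
\]

The proof also finds a $K_r$-factor of $G*K_t$ in polynomial time whenever $e(G)$
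exceeds the bound in Theorem~\ref{mainthm}. By repeatedly deleting a vertex of
minimum degree, order the vertices so that each $v_i$ has minimum degree in the
subgraph of $\overline G$ induced by $v_1,\dots,v_i$. Colour them in this order.
When $v=v_i$ is to be coloured, one of (i)--(iii) fails for some small class, since
otherwise the count \eqref{count} would yield \eqref{goal}. The corresponding move
either colours $v_i$ or lowers the number of small classes. So $v_i$ is coloured
after at most $m$ moves.

\end{document}
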